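\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathfrak E}
\newcommand{\Q}{\mathbb Q}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}

\begin{document}

\title[Erd\H{o}s space factors]{A direct proof of the characterization of Erd\H{o}s space factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Lipham's theorem that the factors of Erd\H{o}s space $\E$ are exactly the almost zero-dimensional spaces with a Sierpi\'nski stratification of C-sets. From such a stratification of $X$ we construct a homeomorphism $X\times\E\to\E$, one coordinate at a time. The Dijkstra--van Mill characterization of $\E$, on which the earlier proof depends, is not needed. The only classification theorem we use is Sierpi\'nski's characterization of the rationals.
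\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a non-empty separable metrizable space.

An intersection of clopen subsets of $X$ is called a \textbf{C-set} in $X$, and $X$ is \textbf{almost zero-dimensional} if its points have arbitrarily small C-set neighborhoods. The standard example is \textbf{Erd\H{o}s space}
$$\E:=\ell^2\cap\Q^\omega$$
with the norm topology. An \textbf{Erd\H{o}s space factor} is a space $X$ such that $X\times Y\simeq\E$ for some space $Y$.

These factors were first described by Dijkstra and van Mill. Their description includes:

\begin{up}[{\cite[Theorem 9.2]{erd}}]
A space $X$ is an Erd\H{o}s space factor if and only if it has a coarser zero-dimensional absolute $F_{\sigma\delta}$ topology whose closed sets include a neighborhood basis at each point of $X$.
\end{up}

In 2020, Lipham obtained an intrinsic criterion (stratifications are defined in Section 3).

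\begin{up}[{\cite[Theorem 1]{lip}}]
Among almost zero-dimensional spaces, the Erd\H{o}s space factors are exactly those which have a Sierpi\'nski stratification of C-sets.
\end{up}

Lipham's proof is a brief reduction to Proposition 1, the homeomorphism $\E\simeq\Q^\omega\times\E_{\mathrm c}$ where $\E_{\mathrm c}$ is complete Erd\H{o}s space \cite[Proposition 9.1]{erd}, and Sierpi\'nski's description of absolute $F_{\sigma\delta}$-spaces \cite{si24}. The difficulty lies in the first two of these. They are deduced from the topological characterization of $\E$, which is developed in \cite[Chapters 4--8]{erd} through cohesion and the unknotting of Lelek functions.

Here we prove Proposition 2 from the definitions (Theorem 4), using none of those results. The one theorem that we quote is:

\begin{up}[{\cite{si20}}]
Every countable space without isolated points is homeomorphic to $\Q$.
\end{up}

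We approximate the identity of $X$ by retractions onto finite sets (Lemma 1), so that each point becomes a path in a tree. Each step of a path is labeled with a number, which records the topology of $X$ (Lemma 2), and a finite set, which records the stratification. Erd\H{o}s space is itself a space of sequences of such labels (Lemma 3). A path may always stand still, and standing still has the trivial label. For this reason, adding labels yields a homeomorphism $X\times\E\to\E$. A short proof of the Dijkstra--van Mill theorem $\E^\omega\simeq\E$ follows (Corollary 5).

Several ingredients come from earlier work. Describing an almost zero-dimensional topology by a coarser topology and one semicontinuous function is the method of \cite{abry,erd}. Stratifications were applied to $\Q^\omega$ by van Engelen \cite{vee} and to $\E$ in \cite{erd}. Commuting sequences of retractions are a standard tool (see \cite{kub}), as are the separation of disjoint C-sets and the use of binary matrices with finite rows (see \cite[23.A]{kec}). Lemma 3 is a concrete relative of \cite[Proposition 9.1]{erd}. The implication (b)$\Rightarrow$(c) in Theorem 4 is Lipham's argument, carried out in $\E$ rather than in $\Q^\omega\times\E_{\mathrm c}$.

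\section{Retractions and Kadec functions}

Note that finite unions and arbitrary intersections of C-sets are C-sets.

\begin{ul}
Let $S_0,S_1,\ldots$ be C-sets in a space $X$. There are continuous maps $r_n:X\to X$ $(n<\omega)$ with finite ranges such that $r_0$ is constant,
$$r_m\circ r_n=r_{\min\{m,n\}}\text{ for all }m,n,\quad\text{and}\quad r_n(S_i)\subset S_i\text{ for all }i<n.$$
\end{ul}

\begin{proof}
If $A$ and $B$ are disjoint C-sets, then some clopen set contains $A$ and misses $B$. Indeed, by the Lindel\"of property $X$ is covered by countably many clopen sets, each missing $A$ or $B$. Make them disjoint and take the union of those that meet $A$.

Fix $n$. Call $c\in P$ an \textbf{$n$-center} of $P$ if $c$ belongs to every $S_i$ with $i<n$ that meets $P$. We claim that every clopen set $O$ has a finite partition into clopen sets with $n$-centers. Put $I(x)=\{i<n:x\in S_i\}$ and induct on the number of values that $I$ takes on $O$. If $O\neq\varnothing$, choose $c\in O$ with $I(c)$ maximal under inclusion. Then the C-sets
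$$A=O\cap\bigcap\{S_i:i\in I(c)\}\quad\text{and}\quad B=\bigcup\{S_i:i<n,\ i\notin I(c)\}$$
are disjoint. Take a clopen $P$ with $A\subset P\subset O\setminus B$. The point $c$ is an $n$-center of $P$, and $I$ omits the value $I(c)$ on $O\setminus P$. This proves the claim. Moreover, any given $c\in O$ can be made one of the centers: begin by splitting off a clopen neighborhood of $c$ in $O$ which misses each $S_i$ with $i<n$ and $c\notin S_i$.

Now let $\mathcal P_0=\{X\}$, with any point as its center. Obtain $\mathcal P_{n+1}$ by partitioning each member of $\mathcal P_n$ into finitely many clopen sets with chosen $(n+1)$-centers, one of which is the old center. Let $r_n$ map each member of $\mathcal P_n$ to its center. Then $r_n(S_i)\subset S_i$ for $i<n$. For $m\leq n$ we have $r_m\circ r_n=r_m$ because $\mathcal P_n$ refines $\mathcal P_m$, and $r_n\circ r_m=r_m$ because centers remain centers.
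\end{proof}

Suppose that a space $X$ also carries a coarser metrizable topology, which we call \textbf{weak}. A \textbf{Kadec function} on $X$ is a weakly lower semicontinuous $\varphi:X\to[0,\infty)$ such that
$$x^j\to x\text{ in }X\iff x^j\to x\text{ weakly and }\varphi(x^j)\to\varphi(x).$$
The familiar example is $\|\cdot\|^2$ on $\E$, with the weak topology inherited from $\Q^\omega$. We need two observations.
\begin{enumerate}[label=(K\arabic*)]
\item Let $f$ and $g$ be real-valued and weakly lower semicontinuous. If $x^j\to x$ weakly and $(f+g)(x^j)\to(f+g)(x)$, then $f(x^j)\to f(x)$, since
$$\limsup f(x^j)=(f+g)(x)-\liminf g(x^j)\leq f(x).$$
In particular, if $\varphi$ and $\psi$ are Kadec functions on $X$ and $Y$, then $\varphi(x)+\psi(y)$ is a Kadec function on $X\times Y$.
\item Let $\varphi$ and $\psi$ be Kadec functions on $X$ and $Y$. If $h:X\to Y$ is a homeomorphism of the weak topologies and $\psi\circ h-\varphi$ is weakly continuous, then $h$ is a homeomorphism. This is immediate from the definition.
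\end{enumerate}

\begin{ul}
In Lemma 1, suppose that the $S_i$ include a neighborhood basis at every point. Then $r_n(x)\to x$ for all $x\in X$. With respect to the weak topology generated by the maps $r_n$, there is a Kadec function $\varphi$ on $X$ such that for all $x$,
$$0=\varphi(r_0(x))\leq\varphi(r_1(x))\leq\cdots\quad\text{and}\quad\varphi(r_n(x))\to\varphi(x).$$
\end{ul}

\begin{proof}
Fix a metric $d\leq1$ for $X$ and define
$$\delta_k(x)=\diam\{r_m(x):m\geq k\},\qquad\varphi=\sum_{k<\omega}2^{-k}\delta_k.$$
Given $x$ and $\varepsilon>0$, let $S_i$ be a neighborhood of $x$ of diameter at most $\varepsilon$. Let $y$ belong to the neighborhood $\{y\in S_i:r_i(y)=r_i(x)\}$ of $x$. Then $r_m(y)=r_m(x)$ for $m\leq i$, while $r_m(y),r_m(x)\in S_i$ for $m>i$. So $|\delta_k(y)-\delta_k(x)|\leq2\varepsilon$ for all $k$. This shows that $r_m(x)\to x$ and that $\varphi$ is continuous. In particular the maps $r_m$ separate points, so the weak topology is metrizable, and $\varphi(r_n(x))\to\varphi(x)$. The sequence $\varphi(r_n(x))$ starts at $0$ and is non-decreasing because
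$$\delta_k(r_n(x))=\diam\{r_m(x):k\leq m\leq n\},\quad\text{where }\diam\varnothing=0.$$

Each $\delta_k$ is a supremum of weakly continuous functions. Hence $\delta_k$, $\varphi$ and $\varphi-2^{-k}\delta_k$ are weakly lower semicontinuous. Suppose that $x^j\to x$ weakly and $\varphi(x^j)\to\varphi(x)$, and fix $k$. By (K1), $\delta_k(x^j)\to\delta_k(x)$. For large $j$ we have $r_k(x^j)=r_k(x)$, and $d(y,r_k(y))\leq\delta_k(y)$ for every $y$. Thus $\limsup_j d(x^j,x)\leq2\delta_k(x)$. Letting $k\to\infty$ gives $x^j\to x$.
\end{proof}

Next we describe a model of $\E$. Let $G$ be a countable subgroup of $\mathbb R$ containing $\Q$, and put $G^+=G\cap[0,\infty)$. Give
$$\Sigma_n=G^+\times\{F:F\subset\{0,\ldots,n\}\}\times\omega$$
the discrete topology, and let $\Sigma=\prod_{n<\omega}\Sigma_n$. For $s=(q_n,F_n,l_n)_{n<\omega}\in\Sigma$ put $\sigma(s)=\sum_n q_n$. Recall that $(F_n)$ is \textbf{point-finite} if each $i$ belongs to only finitely many $F_n$. Define
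$$\Sigma'=\{s\in\Sigma:(F_n)\text{ is point-finite}\},\qquad H=\{s\in\Sigma':\sigma(s)<\infty\}.$$
We topologize $H$ by identifying it with the graph of $\sigma\restriction H$ in $\Sigma\times\mathbb R$. Then $\sigma$ is a Kadec function on $H$, with the weak topology inherited from $\Sigma$.

\begin{ul}
$H\simeq\E$.
\end{ul}

\begin{proof}
Let $\mathrm{Fin}_i$ be the set of finite subsets of $\{i,i+1,\ldots\}$, viewed as a subspace of $2^\omega$. Put $Q_i=G^+\times\mathrm{Fin}_i\times\omega$, with $G^+$ and $\omega$ discrete. This space is countable and has no isolated points. For $s\in\Sigma'$ let $M_i=\{n:i\in F_n\}$. The map $s\mapsto(q_i,M_i,l_i)_{i<\omega}$ merely transposes a binary matrix, and is a homeomorphism of $\Sigma'$ onto $\prod_i Q_i$.

Fix $i$, and partition $[0,\infty)$ into the intervals $J=[k\varepsilon_i,(k+1)\varepsilon_i)$, $k<\omega$, where $\varepsilon_i=2^{-i}\sqrt2$. The positive endpoints are irrational. So the sets
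$$\{(q,M,l)\in Q_i:q\in J\}\quad\text{and}\quad\{t\in\Q:t^2\in J\}$$
are non-empty and clopen in $Q_i$ and $\Q$, respectively. By Proposition 3 they are homeomorphic. Combining these homeomorphisms over all $J$ gives a homeomorphism $h_i:Q_i\to\Q$ with $|h_i(q,M,l)^2-q|<\varepsilon_i$.

Thus $h(s)=(h_i(q_i,M_i,l_i))_{i<\omega}$ defines a homeomorphism $\Sigma'\to\Q^\omega$, and the series $\sum_i(h(s)_i^2-q_i)$ converges uniformly on $\Sigma'$. It follows that $h(H)=\E$ and that $\|h(s)\|^2-\sigma(s)$ is weakly continuous on $H$. Apply (K2).
\end{proof}

\section{The characterization}

A \textbf{tree} over a set $A$ is a non-empty $T\subset A^{<\omega}$ which contains the initial segments of its members. A \textbf{branch} of $T$ is a sequence $\mu\in A^\omega$ with $\mu\restriction k\in T$ for all $k$. A \textbf{Sierpi\'nski stratification} of $X$ is a family $(X_\alpha)_{\alpha\in T}$ of closed sets, indexed by a tree over a countable set, such that:
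\begin{enumerate}[label=(S\arabic*)]
\item $X_\varnothing=X$, and each $X_\alpha$ is the union of the sets $X_{\alpha^\frown a}$ with $\alpha^\frown a\in T$;
\item for each branch $\mu$ there is a point $x\in X$ such that every neighborhood of $x$ contains $X_{\mu\restriction k}$ for all large $k$.
\end{enumerate}

The equivalence of (a) and (c) below is Lipham's theorem. The equivalence of (a), (b) and (d) is part of \cite[Theorem 9.2]{erd}.

\begin{ut}
For an almost zero-dimensional space $X$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is an Erd\H{o}s space factor;
\item $X$ is homeomorphic to a closed subset of $\E$;
\item $X$ has a Sierpi\'nski stratification of C-sets;
\item $X\times\E\simeq\E$.
\end{enumerate}
\end{ut}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are trivial.

\medskip
(b)$\Rightarrow$(c). Let $X$ be closed in $\E$, and let $V$ be a countable dense subset of $\ell^2$. For $\alpha=(t_i,v_i)_{i<n}\in(\Q\times V)^{<\omega}$ put
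$$X_\alpha=\{x\in X:x_i=t_i\text{ and }\|x-v_i\|\leq2^{-i}\text{ for all }i<n\},$$
and let $T=\{\alpha:X_\alpha\neq\varnothing\}$. Closed balls of $\ell^2$ are closed under coordinatewise limits. So $X_\alpha$ is closed in the zero-dimensional topology that $X$ inherits from $\Q^\omega$, and is therefore a C-set. Condition (S1) is clear. Along a branch $(t_i,v_i)_{i<\omega}$ the sets are non-empty and decreasing, with diameters tending to $0$. Hence they converge to some $x\in\ell^2$. Since $x_i=t_i$ for all $i$ we have $x\in\E$, and then $x\in X$ because $X$ is closed in $\E$. This is (S2).

\medskip
(c)$\Rightarrow$(d). Let $(X_\alpha)_{\alpha\in T}$ be a stratification of C-sets, with $T\subset\omega^{<\omega}$. Almost zero-dimensionality and the Lindel\"of property provide a countable family of C-sets which includes a neighborhood basis at every point. Enumerate this family together with all $X_\alpha$, and take $r_n$ and $\varphi$ from Lemmas 1 and 2. Put $D_n=r_n(X)$. Define $H$ using the group $G$ generated by $\Q$ and $\bigcup_n\varphi(D_n)$. By Lemma 3 it suffices to show that $X\times H\simeq H$.

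\smallskip
\emph{Step 1: points as paths.} For $a\in D_n$ let $C_n(a)=\{b\in D_{n+1}:r_n(b)=a\}$. Note that $a\in C_n(a)$, and that $\varphi(b)\geq\varphi(a)$ for all $b\in C_n(a)$. Let
$$\textstyle K=\{p\in\prod_n D_n:p_{n+1}\in C_n(p_n)\text{ for all }n\}.$$
The map $e(x)=(r_n(x))_{n<\omega}$ embeds $X$, with its weak topology, into $K$.

For $x\in X$ define a branch $\lambda_x$ of $T$ by choosing $\lambda_x(0),\lambda_x(1),\ldots$ in turn, each as small as possible subject to $x\in X_{\lambda_x\restriction k}$ at every stage $k$. This is possible by (S1). We claim that for $p\in K$,
\begin{equation}\label{paths}
p\in e(X)\iff(\lambda_{p_n})_{n<\omega}\text{ converges in }\omega^\omega.
\end{equation}
Suppose $p=e(x)$. If $x\in X_\alpha$ then $p_n\in X_\alpha$ for large $n$, by Lemma 1. If $x\notin X_\alpha$ then $p_n\notin X_\alpha$ for large $n$, because $p_n\to x$. The choice of $\lambda_x\restriction k$ involves only finitely many sets $X_\alpha$, so $\lambda_{p_n}\restriction k=\lambda_x\restriction k$ for large $n$. Conversely, suppose $\lambda_{p_n}\to\mu$. Then $\mu$ is a branch of $T$, and each $X_{\mu\restriction k}$ contains all but finitely many $p_n$. By (S2), $p_n$ converges to some $x\in X$. Since $r_m(p_n)=p_m$ for $n\geq m$, continuity gives $r_m(x)=p_m$. Thus $p=e(x)$, and \eqref{paths} is proved.

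\smallskip
\emph{Step 2: adding labels.} Put $\Delta_n(a,b)=\{i\leq n:\lambda_a(i)\neq\lambda_b(i)\}$. By \eqref{paths}, a path $p\in K$ belongs to $e(X)$ if and only if $(\Delta_n(p_n,p_{n+1}))_{n<\omega}$ is point-finite.

Fix $n$ and $a\in D_n$, and consider the following map on $C_n(a)\times\Sigma_n$:
\begin{equation}\label{add}
(b,(q,F,l))\longmapsto\big(q+\varphi(b)-\varphi(a),\ F\cup\Delta_n(a,b)\big).
\end{equation}
Its values are pairs $(q',F')$ with $q'\in G^+$ and $F'\subset\{0,\ldots,n\}$. The fiber over any such pair is countably infinite, because it contains $(a,(q',F',l))$ for every $l<\omega$. Enumerating each fiber supplies a third coordinate, and turns \eqref{add} into a bijection
$$\theta_{n,a}:C_n(a)\times\Sigma_n\to\Sigma_n.$$
Define $\Theta:K\times\Sigma\to\Sigma$ by
$$\Theta(p,s)_n=\theta_{n,p_n}(p_{n+1},s_n).$$
Every $z\in\Sigma$ has exactly one preimage: $p_0$ is the only point of $D_0$, and recursively $(p_{n+1},s_n)=\theta_{n,p_n}^{-1}(z_n)$. Each coordinate of $\Theta$ and of $\Theta^{-1}$ depends on finitely many discrete coordinates, so $\Theta$ is a homeomorphism.

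Write $s=(q_n,F_n,l_n)_{n<\omega}$. The sequence $F_n\cup\Delta_n(p_n,p_{n+1})$ is point-finite exactly when $s\in\Sigma'$ and $p\in e(X)$. If $p=e(x)$, then the first coordinates in \eqref{add} telescope, and Lemma 2 gives
$$\sigma(\Theta(e(x),s))=\varphi(x)+\sigma(s).$$
Hence $\Theta^{-1}(H)=e(X)\times H$. So $(x,s)\mapsto\Theta(e(x),s)$ is a homeomorphism between the weak topologies of $X\times H$ and $H$, and it carries $\varphi(x)+\sigma(s)$ to $\sigma$. By (K1) and (K2), $X\times H\simeq H$.
\end{proof}

As an application we recover:

\begin{uc}[{\cite[Chapter 9]{erd}}]
$\E^\omega\simeq\E$.
\end{uc}

\begin{proof}
Closed balls in $\E$ are C-sets, so $\E$ and $\E^\omega$ are almost zero-dimensional. By Theorem 4, $\E$ has a stratification $(E_\alpha)_{\alpha\in T}$ of C-sets. The C-sets
$$E_{\alpha_0}\times\cdots\times E_{\alpha_{n-1}}\times\E\times\E\times\cdots,\quad\text{where each }\alpha_i\in T\text{ has length }n-i,$$
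form level $n$ of a stratification of $\E^\omega$, with the index tuples ordered by coordinatewise extension. By Theorem 4 again, $\E^\omega\simeq\E^\omega\times\E\simeq\E$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{abry} M. Abry and J. J. Dijkstra, On topological Kadec norms, Math. Ann. 332 (2005), 759--765.

\bibitem{erd} J. J. Dijkstra and J. van Mill, Erd\H{o}s space and homeomorphism groups of manifolds, Mem. Amer. Math. Soc. 208 (2010), no. 979.

\bibitem{vee} F. van Engelen, Countable products of zero-dimensional absolute $F_{\sigma\delta}$ spaces, Indag. Math. 46 (1984), 391--399.

\bibitem{kec} A. S. Kechris, Classical Descriptive Set Theory, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{kub} W. Kubi\'s, Compact spaces generated by retractions, arXiv:math/0511567 (2005).

\bibitem{lip} D. S. Lipham, A characterization of Erd\H{o}s space factors, arXiv:2009.05874 (2020).

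\bibitem{si20} W. Sierpi\'nski, Sur une propri\'et\'e topologique des ensembles d\'enombrables denses en soi, Fund. Math. 1 (1920), 11--16.

\bibitem{si24} W. Sierpi\'nski, Sur une d\'efinition topologique des ensembles $F_{\sigma\delta}$, Fund. Math. 6 (1924), 24--29.

\end{thebibliography}

\end{document}
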